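\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bPi}[1]{\boldsymbol{\Pi}^1_{#1}}
\newcommand{\bSigma}[1]{\boldsymbol{\Sigma}^1_{#1}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Coll}{\operatorname{Coll}}
\newcommand{\Lp}{\operatorname{Lp}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\crt}{\operatorname{crt}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}

\title{Lightface determinacy and mice with an even number of Woodin cardinals}
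\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $n\geq 2$, lightface $\Pi^1_{n+1}$-determinacy together with boldface $\bPi{n}$-determinacy in $V^{\Coll(\omega,\omega_2)}$ is equivalent to the existence of an $M_n^{\#}$ which is $\omega_1$-iterable in that extension. For even $n$, this strictly weakens the additional hypothesis under which M\"uller, Schindler and Woodin obtain an $\omega_1$-iterable $M_n^{\#}$.
\end{abstract}

\section{Introduction}

Our main result, a theorem of $\ZFC$, relates lightface determinacy to the mouse $M_n^{\#}$ for $n$ of either parity.

\begin{theorem}\label{thm:main}
Let $n\geq 2$ and let $\mu\geq\omega_2$ be a cardinal. Then these statements are equivalent:
\begin{enumerate}
\item $\Pi^1_{n+1}$-determinacy holds, and $\bPi{n}$-determinacy holds in $V^{\Coll(\omega,\mu)}$.
\item $M_{n-1}^{\#}(A)$ exists for every $A\subseteq\mu$, and for a Turing cone of reals $x$, the model $M_{n-1}(x)$ cut at its least Woodin cardinal satisfies $\OD$ Turing determinacy.
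\item There is an $M_n^{\#}$ which is $\omega_1$-iterable in $V^{\Coll(\omega,\mu)}$.
\end{enumerate}
When they hold, $M_n^{\#}$ is $\mu^+$-iterable in $V$.
\end{theorem}

\begin{corollary}\label{cor:main}
Let $n\geq2$. Assume $\bPi{n}$-determinacy, $\Pi^1_{n+1}$-determinacy, and
\begin{itemize}
\item[$(*)_n$] every real belongs to a $\Sigma^1_{n+2}$-correct transitive model, possibly a proper class, of $\ZFC$ $+$ ``$M_{n-1}^{\#}(A)$ exists for every $A\subseteq\omega_2$''.
\end{itemize}
Then there is an $\omega_1$-iterable $M_n^{\#}$.
\end{corollary}

The equivalence of 1 and 3 for $\mu=\omega$ is the conjecture of M\"uller, Schindler and Woodin \cite[Section 4.2]{MSW}. It was proved by Harrington \cite{Ha} for $n=0$, by Woodin \cite{SW} for $n=1$, and by Zhu \cite{Zhu} for all odd $n$. For even $n\geq2$, the best earlier result we know of is that of \cite{MSW}, which assumes in addition that there is no $\bSigma{n+2}$ $\omega_1$-sequence of distinct reals. Applied after a L\'evy collapse, it gives $1\Rightarrow3$ when there is an inaccessible cardinal $\leq\mu$.

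For even $n$, their additional hypothesis implies $(*)_n$ (Lemma~\ref{lem:star}). The converse fails, and their hypothesis does not follow from any amount of iterability of $M_n^{\#}$. Indeed, if $x$ codes $M_n^{\#}$, then $M_n(x)$ cut at its least Woodin cardinal satisfies 1--3 for every $\mu$ and has a good $\Sigma^1_{n+2}(x)$ wellorder of its reals. We do not prove the conjecture itself: for even $n$, the cases $\mu=\omega$ and $\mu=\omega_1$ of Theorem~\ref{thm:main} are left open. The cardinal $\omega_2$ plays a similar role in the passage from Harrington's principle to $0^{\#}$; see \cite{CS}.

The work lies in $2\Rightarrow3$. The implications $3\Rightarrow1$ and $1\Rightarrow2$ follow at once from \cite{Ne1,Ne2} and \cite{MSW}.

The idea of contradicting $\OD$ determinacy by weak covering and coding goes back to Woodin; cf.\ \cite{MSW}, and \cite{Co} for a short account of the case $n=1$. There, $\omega_1$ is made a successor cardinal of $K$, although determinacy makes it measurable in HOD. If $M_{n-1}^{\#}$ is defined only on subsets of $\omega_2$, weak covering at singular cardinals is out of reach. We use instead the stack of mice over $K^c\|\omega_2$, introduced in \cite{JSSS}. Its height is only known to have uncountable cofinality, and it need not be ordinal definable in the models where determinacy holds. The ``threading argument'' deals with both problems. We code the stack into a real $x$ and embed it, inside $M_{n-1}(x)$, into an ordinal definable mouse. The Martin measure threads the square sequence of that mouse. The thread pulls back and contradicts the maximality of the stack.

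We now state the results that we use. Fix $n\geq2$ and put $m=n-1$. Premice have Jensen indexing, as in \cite{JSSS}; see \cite{Fu} for the translation from the indexing of \cite{MSW}. Iterability refers to normal trees. A premouse is \emph{countably iterable} if its countable elementary substructures collapse to weakly iterable premice, that is, premice on which II wins the weak iteration game. A set of ordinals $a$ is always given together with an infinite ordinal $o(a)\supseteq a$, and premice are coded by such sets when we build mice over them. We say that $M_m^{\#}(a)$ \emph{exists} if there is an $a$-premouse whose countable elementary substructures collapse to $\omega_1$-iterable premice of the form $M_m^{\#}(\bar a)$. Write
\[
M^-(a)=M_m(a)|\delta,\qquad \Lp(a)=M_m(a)\,|\,o(a)^{+M_m(a)},
\]
where $\delta$ is the least Woodin cardinal of $M_m(a)$ above $o(a)$. So $M^-(a)$ is a model of $\ZFC$ of size $|o(a)|$, in which GCH holds from $o(a)$ on. Call $z$ a \emph{Kechris--Solovay real} if $M^-(x)$ satisfies $\OD$ Turing determinacy for all $x\geq_T z$.

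\begin{theorem}[\cite{MSW,Ne1,Ne2}]\label{thm:known}\leavevmode
\begin{enumerate}
\item $\bPi{n}$-determinacy holds iff $M_m^{\#}(x)$ exists for every real $x$.
\item If there is an $\omega_1$-iterable $M_n^{\#}$, then $\bPi{n}$-determinacy and $\Pi^1_{n+1}$-determinacy hold.
\item If $\bPi{n}$-determinacy and $\Pi^1_{n+1}$-determinacy hold, then there is a Kechris--Solovay real.
\end{enumerate}
\end{theorem}

Part 3 is proved in \cite[Section 2]{MSW}, with full $\OD$ determinacy, and generalizes \cite{KS}.

Assume $\bPi{n}$-determinacy. A countable premouse is \emph{guided} if the rule ``choose the unique cofinal branch $b$ with $\Q(b,\T)\trianglelefteq M_m^{\#}(\M(\T))$'' is an $\omega_1$-iteration strategy for it. The relation ``$y$ codes $M_m^{\#}(x)$'' is $\Pi^1_{n+1}$. Hence being guided and being a Kechris--Solovay real are $\Pi^1_{n+2}$ properties. A premouse, possibly over a set $a$, is \emph{plain} if it is passive and $n$-small, satisfies $\ZFC^-$, has a largest cardinal, and has no Woodin cardinal (above $o(a)$). The following facts, for countable $a$, are standard; see \cite{St95,St10,SS,MSW}.
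\begin{itemize}
\item[(M1)] A sound $m$-small $a$-premouse which projects to $a$ and is weakly iterable or $\omega_1$-iterable is a proper initial segment of $\Lp(a)$.
\item[(M2)] If $b\in M^-(a)$, then $M_m(b)|o(b)^{++M_m(b)}\in M^-(a)$. The restriction of this function of $b$ to any set in $M^-(a)$ belongs to $M^-(a)$. (It is computed by the backgrounded construction over $b$.)
\item[(M3)] Let $\gamma$ be $o(a)$ or $o(a)^{+M^-(a)}$. A generic extension of $M^-(a)$ by a poset which has size $\leq\gamma$ there is the universe of some $M^-(a')$ with $o(a')=\gamma$.
\item[(M4)] If $x$ is a real, then in $M^-(x)$ every element of $H_{\omega_2}$ is ordinal definable from $x$.
\item[(M5)] Let $\R$ be countable, and weakly iterable or $\omega_1$-iterable. If $\R$ is plain, then it is guided, and the $\Q$-structures used are proper initial segments of $\Lp(\M(\T))$. If $\R$ is sound, projects to $\omega$ and is not $n$-small, but its proper initial segments are $n$-small, then it is guided, and so is an $\omega_1$-iterable $M_n^{\#}$.
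\end{itemize}

A \emph{coherent sequence} on $\alpha$ assigns to each limit $\xi<\alpha$ a club $C_\xi\subseteq\xi$, so that $C_\zeta=C_\xi\cap\zeta$ for all limit points $\zeta$ of $C_\xi$. A \emph{thread} is a set $D\subseteq\alpha$ with $D\cap\xi=C_\xi$ for unboundedly many $\xi<\alpha$. A thread is club, and the equation then holds at all of its limit points.

Assume now also $\CH$, $2^{\aleph_1}=\aleph_2$, and that $M_m^{\#}(A)$ exists for all $A\subseteq\kappa$, where $\kappa=\omega_2$. We use the maximal $K^c$-construction of \cite{JSSS}, whose extenders are certified by a collapse, and we equip $H_{\kappa^+}$ with the predicates used for these certificates. An elementary $\pi:H\to H_{\kappa^+}$ is \emph{good} if $H$ is transitive of size $\aleph_1$, ${}^\omega H\subseteq H$, and $\pi(\crt(\pi))=\kappa$. For each $p\in H_{\kappa^+}$, all but nonstationarily many $\xi<\kappa$ of cofinality $\omega_1$ are critical points of good embeddings with $p$ in their range.

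\begin{theorem}[\cite{JSSS}, with \cite{ANS,MS,SZ,Sch}]\label{thm:Kc}
The levels of the construction are countably iterable, up to and including the first one that is not $n$-small. Suppose all levels are $n$-small. Then $K^c$ exists; put $\W=K^c\|\kappa$.

If $\W$ has no largest cardinal, call $\Q$ a \emph{stack mouse} if it is a sound, countably iterable end extension of $\W$ with $\rho_\omega(\Q)=\kappa$. In this case, for every good $\pi:H\to H_{\kappa^+}$ with $\W\in\ran(\pi)$:
\begin{itemize}
\item[\textup{(K1)}] $\pi^{-1}(\Q)\vartriangleleft\W$ for every stack mouse $\Q\in\ran(\pi)$. In particular the stack mice are linearly ordered by $\trianglelefteq$.
\item[\textup{(K2)}] $\mathcal P(\crt(\pi))\cap\W\not\subseteq H$.
\end{itemize}
Finally, let $\St$ be $\W$ or a union of stack mice, and suppose that $\St\models\ZFC^-$ and has a largest cardinal $\nu$.
\begin{itemize}
\item[\textup{(K3)}] There is a coherent sequence $\vec C^{\St}$ on $o(\St)$, definable over $\St$ without parameters, whose members have order type $\leq\nu$. If $\St$ is a union of stack mice, $\cf(o(\St))>\omega$ and $D$ threads $\vec C^{\St}$, then $L[\St,D]$ contains a stack mouse of height $\geq o(\St)$.
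\end{itemize}
\end{theorem}

Here (K1) is condensation. (K2) expresses maximality: if it failed, the shortest whole initial segment of the extender derived from $\pi$ would cohere with $\W$ and be certified by $\pi$, and the construction would produce a superstrong extender. In (K3), $\vec C^{\St}$ is the Schimmerling--Zeman square sequence, and the mouse is read off from a direct limit along $D$, so it lies in every transitive model of $\ZFC$ containing $\St$ and $D$. The covering theorem of \cite{JSSS} assumes $\kappa\geq\aleph_3$. We do not use it, and prove what we need at $\aleph_2$ in Lemma~\ref{lem:cof}.

\section{The threading argument}

We begin with a routine reflection lemma.

\begin{lemma}\label{lem:reflect}
Let $\mu$ be an infinite cardinal and $h$ generic for $\Coll(\omega,\mu)$. Then $\bPi{n}$-determinacy holds in $V[h]$ iff $M_m^{\#}(A)$ exists in $V$ for every $A\subseteq\mu$. In that case these mice are $\omega_1$-iterable in $V[h]$, and:
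\begin{enumerate}
\item A Kechris--Solovay real of $V$ remains one in $V[h]$.
\item A premouse in $H_{\mu^+}$ whose countable elementary substructures collapse to guided premice is guided in $V[h]$.
\item A premouse in $H_{\mu^+}$ which is guided in $V[h]$ is $\mu^+$-iterable in $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
The forward implication and part 3 follow from Theorem~\ref{thm:known} and homogeneity, since the mice and strategies in question are unique.

For the rest, we show by induction on $k\leq m$ that each $M_k^{\#}(A)$ is $\omega_1$-iterable in $V[h]$. This is clear for $k=0$. Assume it for $k$. A real $y\in V[h]$ has a name coded by some $A\subseteq\mu$, and $M_k^{\#}(y)$ is obtained from $M_k^{\#}(A)[h]$ as the core of the backgrounded construction over $y$. Let $\bar H$ be the collapse of a countable elementary submodel of a large $H_\vartheta$ containing the relevant parameters, and let $\bar h\in V$ be generic over $\bar H$. The preimage of $M_k^{\#}(A)$ is the true $M_k^{\#}(\bar A)$, so $\bar H[\bar h]$ computes $M_k^{\#}$ correctly on its reals.

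If the rule given by $M_k^{\#}$ is not an iteration strategy for a premouse, this is witnessed by a countable putative tree, and the witness is absolute once the values of $M_k^{\#}$ are given. So a failure for $M_{k+1}^{\#}(A)$ in $V[h]$ would give one for $M_{k+1}^{\#}(\bar A)$ in $\bar H[\bar h]$, and hence in $V$. This completes the induction. The same argument with $k=m$ proves 1 and 2.
\end{proof}

Lemma~\ref{lem:reflect} and Theorem~\ref{thm:known} give $1\Rightarrow2$ in Theorem~\ref{thm:main}. If 3 holds, then $V[h]$ satisfies $\bPi{n}$-determinacy and $M_n^{\#}$ is guided there by (M5). So it is $\mu^+$-iterable in $V$, and 1 follows. It remains to prove $2\Rightarrow3$.

\begin{lemma}\label{lem:thread}
Assume $\bPi{n}$-determinacy. Let $x$ be a real such that $M=M^-(x)$ satisfies $\OD$ Turing determinacy. Let $\St\in M$ be a guided plain premouse over $\emptyset$ with $M\models|\St|=\cf(o(\St))=\omega_1$. Then every coherent sequence $\vec C$ on $o(\St)$ which is definable over $\St$ without parameters has a thread in $M$.
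\end{lemma}

\begin{proof}
An iteration tree in $M$ is countable in $V$. If it has limit length and follows the guided strategy of $\St$, its $\Q$-structure is in $M$ by (M5) and (M2). The branch determined by this $\Q$-structure is then in $M$, by absoluteness and the homogeneity of the collapse. By the uniformity in (M2), $M$ satisfies that $\St$ is $(\omega_3+1)$-iterable. Since $\St$ is plain, the usual comparison of $\Q$-structures shows that $M$ has only one such strategy. From now on we work in $M$.

We first find an elementary $i:\St\to\St'$ such that $\St'$ is $\OD$ and $i$ is $\OD$ from $\St$. Let $\mathcal F_0$ be the set of plain premice over $\emptyset$ of size $\leq\aleph_1$ which have a unique $(\omega_3+1)$-iteration strategy. It has size $\leq\aleph_2$, so the simultaneous comparison of any nonempty $\mathcal F\subseteq\mathcal F_0$ terminates before $\omega_3$.

In this comparison some main branch does not drop. Otherwise all last models are unsound, and hence equal. Their core embeddings are then equal, so all trees use the same first extender after the last drop, at the same stage. That stage was therefore not a disagreement.

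Obtain $\mathcal F_{\beta+1}$ by deleting from $\mathcal F_\beta$ the premice whose main branches do not drop in the comparison of $\mathcal F_\beta$, and intersect at limits. At some stage $\beta$ the premouse $\St$ is deleted. Let $i:\St\to\St'$ be its iteration map in that comparison. The last models are lined up, so $\St'$ is definable from $\beta$ and its height. The map $i$ is fully elementary since $\St\models\ZFC^-$.

Let $\alpha=o(\St)$ and $\alpha'=\sup i''\alpha$. The definition of $\vec C$ gives over $\St'$ an $\OD$ coherent sequence $\vec C'$, with $C'_{i(\xi)}=i(C_\xi)$. We next thread $\vec C'\res\alpha'$.

Call a function $f$ from the Turing degrees to $\alpha'$ \emph{large} if for each $\zeta<\alpha'$ we have $f(d)>\zeta$ on a cone. By (M4), there is a cofinal $c:\omega_1\to\alpha'$ which is definable from $x$ and ordinals. For a real $y$, let $c_y$ be the object defined in the same way from $y$ if this is a function $\omega_1\to\alpha'$, and the zero function otherwise. As $\cf(\alpha')=\omega_1$,
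\[
d\longmapsto\sup\{c_y(\eta): y\leq_T d,\ \eta<\omega_1^d\}
\]
is a large $\OD$ function. The cone filter is countably complete and measures all $\OD$ sets of degrees. So there is a large $\OD$ function $f$ which is least modulo this filter. Every $\OD$ function which is below $f$ on a cone is bounded in $\alpha'$ on a cone. In particular $f(d)$ is a limit ordinal on a cone.

For $\zeta<\alpha'$, apply this to $d\mapsto\min(C'_{f(d)}\setminus\zeta)$. We get $\zeta'<\alpha'$ such that $C'_{f(d)}$ meets $[\zeta,\zeta')$ on a cone. Repeating this $\omega$ times shows that
\[
Z=\{\zeta<\alpha':\zeta\text{ is a limit point of }C'_{f(d)}\text{ on a cone}\}
\]
is unbounded in $\alpha'$. If $\zeta_0<\zeta_1$ are in $Z$, one degree witnesses both memberships, so $C'_{\zeta_0}=C'_{\zeta_1}\cap\zeta_0$. Hence $D=\bigcup_{\zeta\in Z}C'_\zeta$ threads $\vec C'\res\alpha'$.

For club many $\xi<\alpha$, the ordinal $\xi^*=\sup i''\xi$ is a limit point of $D$. The set $i(C_\xi)=C'_{i(\xi)}$ is also unbounded in $\xi^*$, so
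\[
i(C_\xi)\cap\xi^*=C'_{\xi^*}=D\cap\xi^*.
\]
Thus $C_\xi=i^{-1}[D]\cap\xi$ for these $\xi$, and $i^{-1}[D]$ threads $\vec C$.
\end{proof}

The next lemma transfers this conclusion to mice over sets of ordinals. It uses the coding method of Jensen and Solovay \cite{JS}.

\begin{lemma}\label{lem:code}
Assume $\bPi{n}$-determinacy. Let $B=M^-(A)$ be countable, with $o(A)=\omega_2^B$. Suppose that $B$ satisfies $\CH$ and $2^{\aleph_1}=\aleph_2$, and contains a Kechris--Solovay real $z$. Let $\St\in B$ be a guided plain premouse over $\emptyset$ with $o(\St)\leq\omega_3^B$ and $\cf^B(o(\St))>\omega$. Then every coherent sequence $\vec C$ on $o(\St)$ which is definable over $\St$ without parameters has a thread in $B$.
\end{lemma}

\begin{proof}
Let $\alpha=o(\St)$, $\theta=\cf^B(\alpha)$ and $\gamma=\max(\theta,\omega_2^B)$. We force three times over $B$, with generics chosen in $V$. If $\mathbb P\times\mathbb P$ preserves $\cf(\alpha)>\omega$, then $\mathbb P$ adds no thread. Indeed, threads added by mutually generic filters have club many common limit points, so they are equal and lie in the ground model. Each of our three posets will have this property.

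First force with $\Coll(\omega_1,\omega_2)^B$, $\Coll(\omega,\omega_1)^B$ or $\Coll(\omega,\omega_2)^B$, according as $\theta$ is $\omega_1^B$, $\omega_2^B$ or $\omega_3^B$. Each is equivalent to its square. The extension $B_0$ satisfies $\CH$ and $\theta=\omega_1=\cf(\alpha)=|\alpha|=|\gamma|$. By (M3) it is $M^-(a)$ for some $a$ with $o(a)=\gamma$. Choose $A_0\subseteq\theta$ in $B_0$ which codes $a$, $\St$, bijections of $\theta$ with $\gamma$ and $\alpha$, and a cofinal map $\theta\to\alpha$. Applying (M2) in both directions gives
\[
\mathcal P(\theta)\cap B_0\subseteq\Lp(A_0)\in B_0 .
\]
Regard $A_0\cap\xi$ as a subset of $\xi$, and let
\[
E=\{\xi\in[\omega,\theta):\xi\text{ is countable in }M^-(A_0\cap\xi)\}.
\]
By (M2), $E\in B_0$. We claim that $E$ is stationary there. Given a club $D\in B_0$, let $Y$ be the set of points definable in $\Lp(A_0)$ from $A_0$ and $D$. Then $\xi=Y\cap\theta\in D$. The collapse $\bar Y$ is the union of its proper initial segments which project to $A_0\cap\xi$. These are iterable, so they are initial segments of $\Lp(A_0\cap\xi)$ by (M1). Thus $\bar Y\in M^-(A_0\cap\xi)$. It is pointwise definable from two parameters, so it is countable there, and $\xi\in E$.

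Second, shoot a club $G\subseteq E$ with $\min G=\omega$, using closed bounded conditions. As $E$ is stationary, the square of this poset adds no $\omega$-sequences.

For $\xi\in G$, let $e_\xi$ be the least real in $\Lp(A_0\cap\xi)$ coding $\xi$. Let $r_\xi\subseteq\omega$ code $(\xi',A_0\cap\xi')$, where $\xi'$ is the next point of $G$. Let $d_{\xi,k}\subseteq\omega$ be the set of codes for finite initial segments of $\langle k\rangle^\frown e_\xi$. These sets are almost disjoint. Third, use almost disjoint forcing, which is $\sigma$-centered, to add $y\subseteq\omega$ such that for all $\xi\in G$ and $k<\omega$,
\[
k\in r_\xi\iff y\cap d_{\xi,k}\text{ is finite}.
\]
The last two posets have size $\theta$. By (M3), the final model $B_2$ is again of the form $M^-(a')$. Also $\omega_1^{B_2}=\theta$.

Put $x=y\oplus z\oplus(A_0\cap\omega)$ and $M=M^-(x)$. By (M2), $M|\omega_2^M\in B_2$, so $\omega_1^M\leq\theta$. By (M2) again, $M$ can decode $G$ and $A_0$ recursively up to $\omega_1^M$: from $\xi\in G$ and $A_0\cap\xi$ it computes $e_\xi$, then $r_\xi$, then $\xi'$ and $A_0\cap\xi'$. If $\omega_1^M<\theta$, then $\xi=\omega_1^M$ is in $G\subseteq E$ and $A_0\cap\xi\in M$, so $\xi$ is countable in $M$, which is absurd. Hence $\omega_1^M=\theta$ and $A_0\in M$.

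Since $x\geq_T z$, Lemma~\ref{lem:thread} gives a thread in $M$. It lies in $M|\omega_2^M\subseteq B_2$, and therefore in $B$.
\end{proof}

By Lemma~\ref{lem:reflect}, to prove $2\Rightarrow3$ it is enough to produce a guided $M_n^{\#}$ from clause 2 with $\mu=\omega_2$.

\begin{lemma}\label{lem:CH}
In doing so we may assume $\CH$ and $2^{\aleph_1}=\aleph_2$.
\end{lemma}

\begin{proof}
For $\beta\leq\omega_2$, let $F_\beta$ be the set of pairs $(a,t)$ such that $o(a)\leq\beta$ and $t$ belongs to the theory of $M_m^{\#}(a)$ with parameters from $o(a)$. Let $X$ be the union of a continuous, internally approachable $\omega_1$-chain of countable elementary submodels of a large $(H_\vartheta,\in,<)$. Choose $A\subseteq\omega_1$ which lists the reals of $X$ and whose proper initial segments are in $X$. Put $V'=L[F_{\omega_2},A]$. Then $\omega_1^{V'}=\omega_1$, and $V'$ contains $M_m^{\#}(a)$ for each of its sets $a\subseteq\omega_2$.

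Elementary substructures of $M_m^{\#}(a)$ collapse to mice $M_m^{\#}(\bar a)$. Hence an elementary submodel of a large level of $V'$ collapses to a model $L_\eta[F_\beta,A\cap\xi]$, which is determined by three ordinals. G\"odel's argument now gives $\CH$ and $2^{\aleph_1}=\aleph_2$ in $V'$. The countable models of this form belong to $X$, so $\mathbb R\cap V'=\mathbb R\cap X$ and $V'$ is projectively correct. Thus clause 2 holds in $V'$ for $\mu=\omega_2^{V'}$, and an $M_n^{\#}$ which is guided in $V'$ is guided in $V$.
\end{proof}

Assume then clause 2 for $\kappa=\omega_2$, together with $\CH$ and $2^{\aleph_1}=\aleph_2$. If some level of the $K^c$-construction is not $n$-small, collapse the $\Sigma_1$-hull of $\emptyset$ in the first such level. By (M5) the result is a guided $M_n^{\#}$. So suppose towards a contradiction that all levels are $n$-small, and let $\W=K^c\|\kappa$.

Let $A\subseteq\kappa$ code $H_\kappa$ and $\W$, and put $B=M^-(A)$. Then $B$ has size $\kappa$, computes $\omega_1$ and $\omega_2$ correctly, satisfies $\CH$ and $2^{\aleph_1}=\aleph_2$, and contains a Kechris--Solovay real. In the \emph{successor case}, when $\W$ has a largest cardinal, let $\St=\W$. In the remaining \emph{limit case}, let $\St$ be the union of the stack mice which belong to $B$.

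In the limit case we shall use the following converse of (K1). If $\Q$ is a sound end extension of $\W$ with $\rho_\omega(\Q)=\kappa$, and each countable elementary substructure of $\Q$ embeds elementarily into a proper initial segment of $\W$, then $\Q$ is countably iterable, and so is a stack mouse. By (K1), this condition characterizes the stack mice. It is absolute to $B$, because $H_\kappa\subseteq B$.

\begin{lemma}\label{lem:stack}
$\St\in B$ and $o(\St)\leq\omega_3^B$. The premouse $\St$ is countably iterable, passive and $n$-small, satisfies $\ZFC^-$, and has a largest cardinal. In the limit case, no stack mouse in $B$ has height $\geq o(\St)$.
\end{lemma}

\begin{proof}
The successor case is immediate from the regularity of $\kappa$. In the limit case, the first sentence follows from the absoluteness just noted.

Let $\Q\in B$ be a stack mouse and let $\mathcal J(\Q)$ be the premouse one level longer. For every good $\pi$ with $\Q\in\ran(\pi)$, the premouse $\pi^{-1}(\mathcal J(\Q))$ is a proper initial segment of $\W$, with projectum the $\W$-cardinal $\crt(\pi)$. So $\mathcal J(\Q)$ is a stack mouse in $B$. This proves the last sentence, and shows that $\kappa$ is the largest cardinal of $\St$.

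By (K1), $\pi^{-1}(\St)$ has the form $\W\|\alpha$ whenever $\pi$ is good and $\St\in\ran(\pi)$. So $\St$ is $n$-small and countably iterable. If $\ZFC^-$ failed in $\St$, then $\W|\alpha$ would be passive and project to $\crt(\pi)$. Then $\St$ itself would be a stack mouse in $B$, which we have just excluded.
\end{proof}

The second half of the next proof is a version of the usual universality argument for $K^c$; cf.\ \cite{MS}.

\begin{lemma}\label{lem:plain}
$\St$ has no Woodin cardinal. Hence $\St$ is plain.
\end{lemma}

\begin{proof}
Since $\W$ is $n$-small, it has only finitely many Woodin cardinals. We first show that in the limit case $\kappa$ is not Woodin in $\St$.

Let $\pi$ be good with $M_m^{\#}(\W)\in\ran(\pi)$, and let $\xi=\crt(\pi)$. The Woodin cardinals of $\W$ are below $\xi$, so $\W$ has a $\Q$-structure $\Q_\xi$ for $\xi$. Over $\W|\xi$, it is sound, $m$-small and countably iterable, and it projects to $\xi$. By (M1), applied in a countable hull, it is a proper initial segment of $\Lp(\W|\xi)=\pi^{-1}(\Lp(\W))$. Then $\Q=\pi(\Q_\xi)$ is the first level of $\Lp(\W)$ over which $\kappa$ definably fails to be Woodin. As $\Q$ does not depend on $\pi$, it is a stack mouse. By (M2), $\Q\in B$. So $\Q\vartriangleleft\St$, and $\kappa$ is not Woodin in $\St$.

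Now suppose, in either case, that $\delta<\kappa$ is the largest Woodin cardinal of $\St$. It is a strong cutpoint, and $\St$ is an $m$-small plain premouse over $a=\St|\delta$. Let $\N=M_m^{\#}(a)$, which has size $<\kappa$. By (M5) and Lemma~\ref{lem:reflect}, both $a$-premice are $(\kappa+1)$-iterable. Compare them, with padded trees $\T$ on $\St$ and $\U$ on $\N$. A nondropping iterate of $\N$ is not $m$-small, and a nondropping iterate of $\St$ has height $\geq\kappa$. So the comparison does not end before stage $\kappa$. Stop it at that stage. The indices used are cofinal in $\kappa$.

Let $\pi:H\to H_{\kappa^+}$ be good with $\T,\U\in\ran(\pi)$, and let $\xi=\crt(\pi)$. The models of $\U$ before stage $\kappa$ have size $<\kappa$. So, as in the proof that comparisons terminate,
\[
\M^{\U}_\xi\in H,\qquad i^{\U}_{\xi,\kappa}=\pi\res\M^{\U}_\xi,\qquad i^{\U}_{\xi,\kappa}(\xi)=\kappa .
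\]
If $[0,\kappa]_T$ dropped, or sent an ordinal below $\kappa$ to one $\geq\kappa$, the same proof would show that the first extenders used after $\xi$ on the two branches are compatible. Hence $i=i^{\T}_{0,\kappa}$ exists and $i''\kappa\subseteq\kappa$. Since $\kappa$ is a limit of cardinals of $\M^{\T}_\kappa$, we are in the limit case.

The function $i\res\xi=\pi^{-1}(i\res\kappa)$ belongs to $H$ and maps $\xi$ into $\xi$. Let $Y\in\mathcal P(\xi)\cap\W$. Then $i(Y)\cap\xi$ belongs to $\M^{\T}_\kappa\|\kappa=\M^{\U}_\kappa\|\kappa$, hence to $\M^{\U}_\xi$, hence to $H$. Its preimage under $i\res\xi$ is $Y$, so $Y\in H$. This contradicts (K2).
\end{proof}

We now adapt the covering argument of \cite{JSSS}. Only countable cofinality has to be excluded, which is why $\kappa=\omega_2$ suffices. On the other hand, the new stack mouse must be found inside $B$.

\begin{lemma}\label{lem:cof}
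$\cf^B(o(\St))>\omega$.
\end{lemma}

\begin{proof}
This is clear in the successor case. In the limit case, suppose that $B$ contains an increasing sequence $(\St_l:l<\omega)$ of stack mice of height $>\kappa$ with union $\St$. Fix a bijection $e:\kappa\to\St$ in $B$. Let $E_0$ be the stationary set of critical points of good embeddings with $e$ and $(\St_l:l<\omega)$ in their range. If $\pi$ is such an embedding and $\xi=\crt(\pi)$, then $\ran(\pi)\cap\St=e''\xi$. So $\St^\xi=\pi^{-1}(\St)$, $\St^\xi_l=\pi^{-1}(\St_l)$ and $\sigma_\xi=\pi\res\St^\xi$ depend only on $\xi$.

Fix $\xi\in E_0$. By (K1) and (K2), $\St^\xi=\W\|\alpha_\xi$ for some $\alpha_\xi<\xi^{+\W}$. Let $\Q_\xi$ be the first level of $\W$ of height $\geq\alpha_\xi$ which projects to $\xi$, and let $k_\xi$ satisfy $\rho_{k_\xi+1}(\Q_\xi)=\xi<\rho_{k_\xi}(\Q_\xi)$. Let $R$ be the $k_\xi$-th reduct of $\Q_\xi$ and $p$ its standard parameter. Then $R$ is amenable, is the $\Sigma_1$-hull of $\xi\cup\{p\}$, and has the same subsets of $\xi$ as $\St^\xi$. Let $T_\xi\subseteq\xi$ code the $\Sigma_1$-theory of $R$ with parameters from $\xi\cup\{p\}$. By soundness, $\Q_\xi$ can be decoded from $(T_\xi,k_\xi)$ in any transitive model of $\ZFC^-$ containing $T_\xi$.

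We claim that $T_\xi$ is a countable union of elements of $\St^\xi$. For $\beta<o(R)$, let $T_{\xi,\beta}$ consist of the statements in $T_\xi$ that have a witness by stage $\beta$ of the $S$-hierarchy of $R$. These sets increase with $\beta$, have union $T_\xi$, and belong to $\St^\xi$. For each $l$, pick $Z_l\subseteq\xi$ in $\St^\xi\setminus\St^\xi_l$. Since $Z_l$ is $\Sigma_1$-definable as a point of $R$ from $\xi\cup\{p\}$, there is $\beta_l$ such that $Z_l$ is a section of $T_{\xi,\beta}$ for all $\beta\geq\beta_l$. If $\beta=\sup_l\beta_l<o(R)$, then $T_{\xi,\beta}\in\St^\xi_l$ for some $l$, and so $Z_l\in\St^\xi_l$, a contradiction. Thus $T_\xi=\bigcup_l T_{\xi,\beta_l}$, as claimed.

Write $\sigma_\xi(T_{\xi,\beta_l})=e(\zeta^\xi_l)$ with $\zeta^\xi_l<\xi$. As $\cf(\xi)=\omega_1$, the sequence $(\zeta^\xi_l:l<\omega)$ is bounded in $\xi$. By Fodor's lemma and $\CH$, there is a stationary $E\subseteq E_0$ on which this sequence and $k_\xi$ have constant values $(\zeta_l:l<\omega)$ and $k$. Put
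\[
T=\bigcup_{l<\omega}e(\zeta_l).
\]
Then $T\in B$, and $T\cap\xi=T_\xi$ for all $\xi\in E$.

Let $\pi$ be good with $T$, $e$ and $(\St_l:l<\omega)$ in its range and $\xi=\crt(\pi)\in E$. Then $\pi^{-1}(T)=T_\xi$, so $\Q_\xi$ is in the domain of $\pi$, and $\Q=\pi(\Q_\xi)$ is the premouse decoded from $(T,k)$. Thus $\Q$ belongs to $B$ and does not depend on $\pi$. By elementarity it is sound, end extends $\St$, and has projectum $\kappa$. Every countable subset of $\Q$ is contained in the range of such a $\pi$, so $\Q$ is a stack mouse. This contradicts Lemma~\ref{lem:stack}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Let $h$ be generic for $\Coll(\omega,\kappa)$. By (M5) and Lemmas~\ref{lem:reflect}, \ref{lem:stack}, \ref{lem:plain} and \ref{lem:cof}, the hypotheses of Lemma~\ref{lem:code} hold in $V[h]$ for $B$ and $\St$. So $\vec C^{\St}$ has a thread $D\in B$.

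In the successor case this is impossible, as $o(\St)=\kappa$ is regular and the order types of the sets $C^{\St}_\xi$ are bounded below $\kappa$. In the limit case these order types are $\leq\kappa$, so $D$ has order type $\leq\kappa$. Therefore $\cf^B(o(\St))$ is $\omega_1$ or $\omega_2$, and $o(\St)$ has uncountable cofinality in $V$. By (K3), $B$ contains a stack mouse of height $\geq o(\St)$, contrary to Lemma~\ref{lem:stack}. So some level of the $K^c$-construction is not $n$-small, and $2\Rightarrow3$ is proved.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By Theorem~\ref{thm:known} there is a Kechris--Solovay real $z$. Take a model as in $(*)_n$ which contains $z$. By correctness it satisfies clause 2 of Theorem~\ref{thm:main} for its own $\omega_2$, so it has a guided $M_n^{\#}$. By correctness again, this premouse is guided in $V$.
\end{proof}

Finally, we check that Corollary~\ref{cor:main} contains the even case of the theorem of \cite{MSW}.

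\begin{lemma}\label{lem:star}
Let $n$ be even. Assume $\bPi{n}$-determinacy and that there is no $\bSigma{n+2}$ $\omega_1$-sequence of distinct reals. Then $(*)_n$ holds.
\end{lemma}

\begin{proof}
Let $F=\bigcup_{\beta<\omega_1}F_\beta$, in the notation of Lemma~\ref{lem:CH}. This predicate is $\Delta^1_{n+2}$ in the codes. Let $a$ be a countable set of ordinals. For $\nu<\omega_1$, the set $\mathcal P(\nu)\cap L_{\omega_1}[F,a]$ is countable, since otherwise its order of construction and an enumeration of $\nu$ would give a forbidden sequence. So $L_{\omega_1}[F,a]$ satisfies $\ZFC$ in the language with $F$. Hence there is a least countable level $P(a)$ above $o(a)$ which does so, and $a\mapsto P(a)$ is $\Delta^1_{n+2}$ in the codes. The model $P(a)$ is closed under $M_m^{\#}$. So it is $\Sigma^1_{n+1}$-correct (see \cite[Section 1]{MSW}), and it satisfies that $M_m^{\#}$ is total.

By the second periodicity theorem \cite{Mo}, a universal $\Pi^1_{n+1}$ relation has a $\Pi^1_{n+1}$ uniformization $U\subseteq\mathbb R^2$, and $U$ carries a $\Pi^1_{n+1}$-norm. If $P(a)$ is not $\Sigma^1_{n+2}$-correct, there is $(x,y)\in U$ with $x\in P(a)$ and $y\notin P(a)$. Among these pairs, minimize first the norm and then the position of $x$ in the order of construction of $P(a)$. Let $y(a)$ be the second coordinate of the resulting pair. Being this pair is a $\Pi^1_{n+1}$ property relative to a code for $P(a)$.

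Given a real $y_0$, define $y_\beta=y(a_\beta)$ for $0<\beta<\omega_1$, where $a_\beta\subseteq\omega\cdot\beta$ codes $(y_\gamma:\gamma<\beta)$. If the recursion never stopped, it would give a $\Sigma^1_{n+2}(y_0)$ $\omega_1$-sequence of distinct reals. So some $P(a_\beta)$ is $\Sigma^1_{n+2}$-correct, and it contains $y_0$.
\end{proof}

\end{document}
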